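\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\Qb}{\bar Q}
\newcommand{\RJ}{R_{AA}^{\rm jet}}
\begin{document}
\title{Exact bounds on jet cross sections and jet shapes to all orders in opacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We derive exact constraints on the way radiative jet suppression depends on
the cone radius. They hold for soft, independent gluon emission, to all orders
in opacity, for any density profile, and for the Gyulassy--Wang, hard thermal
loop and harmonic collision kernels. We prove that the spectrum radiated
outside a cone is never negative, and that opening the cone from $R_1$ to $R_2$
cannot raise the nuclear modification factor above $[\RJ(R_1)]^{R_1/R_2}$.
We also prove that $\RJ$ is at least the square of the suppression factor of
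the parent parton. Neither exponent can be improved. The medium-induced jet
shape is shown to be a positive superposition of Gaussians, and the energy lost
by a narrow jet is related to a single moment of the plasma density.
\PACS{
{13.87.-a}{Jets in large-$Q^2$ scattering} \and
{24.85.+p}{Quarks, gluons, and QCD in nuclear reactions} \and
{12.38.Mh}{Quark gluon plasma}}
}
\maketitle

\section{Introduction}

Jet rates in heavy ion collisions are now measured over a range of cone
radii~\cite{KLS}, and the theory of medium-induced
bremsstrahlung~\cite{BDMPS,Zakharov,GLV} can be evaluated with all multiple
scatterings resummed. Every comparison between the two, however, requires a
choice of collision kernel and of plasma evolution. Relations between
observables that are independent of these choices would test the mechanism of
energy loss itself.

The observable we consider was studied by Vitev, Zhang and
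Wicks~\cite{VZW,VWZ}:
\begin{equation}
\RJ(E_T;R,\omega^{\min})=
\frac{d\sigma^{AA}(R,\omega^{\min})/dE_T}
{\langle N_{\rm bin}\rangle\, d\sigma^{pp}(R,\omega^{\min})/dE_T}\;,
\end{equation}
where $R$ is the cone radius and $\omega^{\min}$ the acceptance cut. They
proposed its variation with $R$ and $\omega^{\min}$ as an approximately
model-independent probe of the gluon spectrum, and illustrated this numerically
using the average fraction $f$ of the lost energy that stays in the jet. They
also showed that collinear emission vanishes at each order in opacity.

The spectrum has since been resummed numerically~\cite{CHG,FV,AAD,LMS} and
expanded around the harmonic approximation~\cite{IOE}, and it has been applied
to the $R$ dependence of jet rates~\cite{MPT,TT}. Closest to our method is the
work of Rodr\'iguez Calvo~\cite{RC}, who wrote the resummed spectrum as an
average over a Poisson gas of Gaussian scattering centers and evaluated it by
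Monte Carlo. Closest to our results are the numerical observations of
Wiedemann~\cite{W00} and of Baier, Dokshitzer, Mueller and Schiff~\cite{BDMS01}.
They found that the energy lost outside a small cone can exceed the total loss,
by a factor of about two in Ref.~\cite{BDMS01}.

In this paper we turn the correlation between quenching and cone size into
inequalities that contain no medium parameter. For $c=R_2/R_1\ge1$ we prove
\begin{align}
\RJ(E_T;R_2,0)&\le \RJ(cE_T;R_1,0)\nonumber\\
&\le\big[\RJ(E_T;R_1,0)\big]^{R_1/R_2}.\label{main1}
\end{align}
If $R^0_{AA}$ is the suppression factor obtained when all radiation is counted
as lost, then for every $R$
\begin{equation}
\big[R^0_{AA}(E_T)\big]^2\le R^0_{AA}(E_T/2)\le \RJ(E_T;R,0)\le1\;.
\label{main2}
\end{equation}
We also determine the general form of the medium-induced jet shape, and we
bound collinear emission uniformly in the opacity. We know of no earlier
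all-order results of this kind. The framework is that of soft, massless,
small-angle gluons emitted independently by one color charge. Its limitations
are discussed in Sec.~\ref{sec:range}.

\section{Theoretical results for the resummed gluon spectrum}

We start from the standard expression, in the form given in Ref.~\cite{AAD}:
\begin{align}
\omega\frac{dI}{d\omega d^2k}={}&\frac{\ab}{2\pi\omega^2}\re
\int_0^\infty\! dt'\!\int_0^{t'}\!dt\int_{{\bf k}_1{\bf k}_2}
{\bf k}_1\!\cdot{\bf k}_2\nonumber\\
&\times{\cal K}(t',{\bf k}_2;t,{\bf k}_1)\,
{\cal P}(\infty,{\bf k};t',{\bf k}_2)-{\rm vac.}\label{start}
\end{align}
Here $\ab=\alpha_sC_R/\pi$, and the time integrals are damped adiabatically.
The kernel ${\cal K}$ evolves with the Hamiltonian $k^2/2\omega-iv(x,t)$, and
${\cal P}$ with $-iv(x,t)$ alone. We allow any dipole potential, supported in
$0<t\le L$, of the form
\begin{equation}
v(x,t)=\tfrac14\hat q(t)x^2+\int m_t(dQ)\big(1-e^{-Qx^2/4}\big)\;.\label{pot}
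\end{equation}
Both $\hat q\,dt$ and $m_t$ are non-negative measures. We assume that
$\int\hat q\,dt$ and $\int dt\int_0^1Q\,m_t(dQ)$ are finite, and that
$\int dt\,m_t([M,\infty))=O(1/M)$ at large $M$.

The choice $m_t=0$ is the harmonic approximation. The Gyulassy--Wang rate
$\hat q_0/[\pi(q^2+\mu^2)^2]$ and the hard thermal loop (HTL) rate
$\hat q_0/[\pi q^2(q^2+\mu^2)]$ correspond to $\hat q=0$ and, respectively,
\begin{equation}
m_t=\hat q_0\,e^{-\mu^2/Q}\frac{dQ}{Q^2}\;,\quad
m_t=\frac{\hat q_0}{\mu^2}\big(1-e^{-\mu^2/Q}\big)\frac{dQ}{Q}\;.\label{kernels}
\end{equation}
The parameters $\hat q_0$ and $\mu$ may depend on time.

\subsection{Results for a fixed configuration}

The representation in this subsection is that of Ref.~\cite{RC}, and the
solution for a time-dependent oscillator goes back to Refs.~\cite{Arnold,IOE}.
We derive it in the form that we need.

Draw points $(t_j,Q_j)$ from a Poisson process of intensity $dt\,m_t(dQ)$, and
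set $d{\cal Q}=[\hat q+\sum_jQ_j\delta(t-t_j)]dt$. For any path $x(t)$,
\begin{equation}
e^{-\int v(x(t),t)dt}=\E\,e^{-\frac14\int x(t)^2d{\cal Q}}\;.
\end{equation}
Equation~(\ref{start}) is linear in this weight. It is therefore the average
$\E$ of the spectra of the configurations ${\cal Q}$.

The total width $\Qb=\int d{\cal Q}$ satisfies
\begin{equation}
{\rm Prob}(\Qb>M)=O(1/M)\;.\label{tail}
\end{equation}
Indeed, a kick larger than $M$ has probability $O(1/M)$. The remainder has mean
$O(\ln M)$ and variance $O(M)$, so Chebyshev's inequality applies.

Consider first finitely many kicks, and write $p=-i\omega$ and $\tau=1/2p$.
A kick is a convolution with $e^{-q^2/Q}/\pi Q$. With
$\beta'=\beta/(1+Q\beta)$ it acts as
\begin{equation}
e^{-\beta k^2}\to\frac{e^{-\beta'k^2}}{1+Q\beta}\;,\qquad
{\bf k}\,e^{-\beta k^2}d\beta\to{\bf k}\,e^{-\beta'k^2}d\beta'\;.\label{kick}
\end{equation}
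Free flight for a time $\Delta t$ multiplies by $e^{-\tau k^2\Delta t}$.
By induction,
\begin{equation}
{\bf a}({\bf k},t')\equiv\tau\!\int_0^{t'}\!dt\!\int_{{\bf k}_1}\!{\bf k}_1{\cal K}
={\bf k}\int_0^{b(t')}\!d\beta\,e^{-\beta k^2},
\end{equation}
where $b(0)=0$ and
\begin{equation}
\dot b=\tau\ \ \text{between kicks},\qquad
\frac1b\to\frac1b+Q_j\ \ \text{at }t_j\;.\label{ric}
\end{equation}
Both steps preserve $\re b\ge0$. Let $D(t)=\sum_{t_j>t}Q_j$ be the broadening
still to come, and define
\begin{equation}
z=\frac{b}{1+Db}\;.
\end{equation}
Then $z$ is continuous across the kicks, $\re z\ge0$, and
$dz=\tau\,dt/(1+Db)^2$.

Equation~(\ref{start}) now reads
$-(2\ab/\pi)\re\,\tau\int dt'\,{\cal P}*({\bf k}\cdot{\bf a})-{\rm vac.}$
The region $t'>L$ gives the vacuum term plus
$-(2\ab/\pi)\re\int_0^{b(L)}dz\,e^{-zk^2}$. For $t'<L$ we have
${\bf k}\cdot{\bf a}=1-e^{-bk^2}$, and the 1 drops out because $\tau$ is
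imaginary. Adding the two regions with the help of Eq.~(\ref{kick}), we find
\begin{equation}
\omega\frac{dI}{d\omega d^2k}=\frac{2\ab}{\pi}\,\E\re\int_0^Ldt\,
\frac{\tau Db}{(1+Db)^2}\,e^{-zk^2}\;.\label{diff}
\end{equation}
Integration over $k>K$ gives $\omega\,dI_{k>K}/d\omega=2\ab\,\E N$, with
\begin{equation}
N(\omega,K)=\re\int_0^Ldt\,\frac{\tau D}{1+Db}\,e^{-zK^2}\;.\label{Nt}
\end{equation}

\subsection{The full out-of-cone spectrum and its positivity}
\label{sec:pos}

Equation~(\ref{diff}) is a difference of two spectra and can be negative. We
now show that
\begin{equation}
N(\omega,K)\ge0\quad\text{for all }\omega>0,\ K\ge0\;.\label{pos}
\end{equation}
At first order in opacity this is visible in the explicit formula of
Ref.~\cite{TT}.

Think of each kick as applied gradually. A value $D\in(0,\Qb)$ is then reached
during a definite kick, at time $t_D$. Put $z_D=z(t_D)$ and $1/b_D=1/z_D-D$.
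In Eq.~(\ref{Nt}) use
\[
\frac{\tau D(t)\,dt}{1+D(t)b}=\frac{D(t)\,dz}{1-D(t)z}
=dz\int_0^{D(t)}\!\!\frac{dD}{(1-Dz)^2}\;.
\]
Exchange the integrals and substitute $\beta=z/(1-Dz)$, which stays in the
closed right half-plane. This gives
\begin{equation}
N=\int_0^{\Qb}\!dD\,\re H_D\;,\quad
H_D=\int_0^{b_D}\!d\beta\,e^{-K^2\beta/(1+D\beta)}\;.\label{ND}
\end{equation}

Let $X\ge0$ be the sum of a Poisson number, with mean $K^2/D$, of independent
exponential variables of mean $D$. The integrand of $H_D$ equals
$\E_Xe^{-\beta X}$. Therefore
\begin{equation}
H_D=\E_X\,\frac{1-e^{-b_DX}}{X}\;,
\end{equation}
where the ratio means $b_D$ at $X=0$. Its real part is non-negative because
$\re b_D\ge0$. This proves Eq.~(\ref{pos}).

As functions of $p$, both $b$ and $z$ are finite sums
\begin{equation}
\sum_j\frac{c_j}{p+\lambda_j}\;,\qquad c_j>0,\quad\lambda_j\ge0,\quad
\sum_jc_j=\frac t2\;.\label{poles}
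\end{equation}
Free flight adds a term with $\lambda=0$. A kick preserves the form, because
$1/b+Q$ is rational, positive for $p>0$, and maps the upper half-plane to
itself. It also makes every $\lambda_j$ positive. For real $p>0$, induction in
Eq.~(\ref{ric}) gives
\begin{equation}
\frac{\tau t}{1+\Qb\tau t}\le b\le\tau t\;.\label{breal}
\end{equation}

We shall need three estimates:
\begin{gather}
N\le\sqrt{\frac{\Qb L}{\omega}}\;,\qquad
N\le\frac{2\Qb}{K^2}\Big(1+\frac{\Qb L}{2\omega}\Big)^2,\nonumber\\
N(\omega,0)\le\frac{\Qb^2L^2}{4\omega^2}\;.\label{est}
\end{gather}
For the first, Eq.~(\ref{poles}) gives
$|H_D|\le|b_D(-i\omega)|\le\sqrt2\,b_D(\omega)$. At real $p=\omega$, $b$ rises
by $L/2\omega$ in total and falls by $\int b_D^2dD$, so
$\int b_D^2dD\le L/2\omega$. The Cauchy--Schwarz inequality then applies.
For the second, write $d\beta=(1+D\beta)^2dz$ and integrate by parts. This
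gives $|H_D|\le2(1+D|b_D|)^2/K^2$, with $|b_D|\le L/2\omega$.
For the third, $\re b_D\le\sum c_j\lambda_j/\omega^2$, and Eq.~(\ref{breal})
at large $p$ implies $\sum c_j\lambda_j\le\Qb L^2/4$.

A general configuration is reached by time slicing, that is, by collecting the
weight of ${\cal Q}$ in each short interval into one kick. We have $b=S/C$,
where $dS=\tau C\,dt$ and $dC=S\,d{\cal Q}$. Since this system is linear, $b$
converges at every $t$ that is not an atom of ${\cal Q}$. The integrands of
Eqs.~(\ref{diff}) and (\ref{Nt}) are bounded, and the estimates (\ref{est})
involve only $\Qb$ and $L$. By dominated convergence, it is enough to prove the
inequalities below for finitely many kicks. They are linear in $N$, so they
also survive the average $\E$.

\subsection{Analytic properties in the gluon energy}
\label{sec:an}

For a cone, $K=\omega R$. With $s=R^2$ the exponential in Eq.~(\ref{Nt}) becomes
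\begin{equation}
e^{-zK^2}=e^{s\eta(p)}\;,\qquad\eta(p)=p^2z(p)\;,
\end{equation}
and $\re\eta\le0$ for imaginary $p$.

We use the following standard facts~\cite{SSV}. A function on $(0,\infty)$ is
\emph{completely monotone} if it is the Laplace transform of a non-negative
measure. This class is closed under products, positive mixtures and finite
pointwise limits. A non-negative function $g$ on $(0,\infty)$ is a
\emph{complete Bernstein function} (CBF) if it continues analytically to the
upper half-plane and has $\im g\ge0$ there. Equivalently, it is a positive
combination of $1$, $\zeta$ and the functions $\zeta/(\zeta+r)$ with $r>0$.
Compositions of CBFs are CBFs. If $g\not\equiv0$ is a CBF, then $g'$, $1/g$,
and $h\circ g$ for completely monotone $h$ are all completely monotone. If $g$
is also bounded, $g(\zeta)/\zeta$ is the Laplace transform of a completely
monotone function.

Take $D>0$, and let $z$ have $n$ poles. For $\zeta>0$ the equation
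$\eta(p)=\zeta$ has $n+1$ roots. One lies in each interval between adjacent
poles, one lies between the last pole and 0, and one is positive. We call the
positive root $\Phi(\zeta)$. It is the only root with $\re p\ge0$.

\emph{The function $\Phi$ is a CBF.} This is familiar from the theory of L\'evy
processes with completely monotone jumps~\cite{Rogers,Kwasnicki}, and the proof
is short. For $\im\zeta>0$ no root is real, so the number of roots in the upper
half-plane is constant. As $\zeta\to i\infty$, $n$ roots behave as
$-\lambda_j+c_j\lambda_j^2/\zeta$ and lie below the real axis. The last one
behaves as $\zeta/\sum c_j$ and lies above it. The upper root is thus unique
and analytic, and it continues $\Phi$ because $\eta'(\Phi)>0$.

\section{Medium-induced energy flow in the jet}

It was shown in Refs.~\cite{VZW,VWZ} that each order in opacity vanishes as the
emission angle $r=k/\omega$ goes to zero. The resummed spectrum obeys
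\begin{equation}
\Big|\,\omega\frac{dI}{d\omega\,d\phi\,dr}\Big|\le\frac{\ab}{2\pi}\,\omega Lr\;,
\label{coll}
\end{equation}
whatever the density and the screening mass. This follows from
Eq.~(\ref{diff}), since $|e^{-zk^2}|\le1$ and $|w/(1+w)^2|\le1/2$ for
$\re w\ge0$. The power of $r$ cannot be raised. For one kick at $t=L$ with
$QL=2\omega$, Eq.~(\ref{diff}) gives $\ln2-1$ times the right-hand side of
Eq.~(\ref{coll}) as $r\to0$.

The mean energy radiated outside the cone is
\begin{equation}
\Delta E(R)=2\ab\,\E\int_0^\infty d\omega\,N(\omega,\omega R)\;.
\end{equation}
It is finite for $R>0$. To see this, use the first estimate in Eq.~(\ref{est})
below $\omega=\Qb L\,(R^2\Qb L^2)^{-2/7}$ and the second above it. For a
configuration with $R^2\Qb L^2\ge1$ we obtain
\begin{equation}
\Delta E(R)\le{\rm const}\cdot\ab\,\Qb L\,(R^2\Qb L^2)^{-1/7}\;,\label{big}
\end{equation}
and $\E\Qb^{6/7}$ is finite by Eq.~(\ref{tail}).

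We now show that $\Delta E$ is completely monotone in $R^2$:
\begin{equation}
\Delta E(R)=\int_0^\infty\varrho(dx)\,e^{-xR^2}\;,\qquad\varrho\ge0,\quad R>0\;.
\label{CM}
\end{equation}
The medium-induced jet shape $\psi_{\rm med}(r)\propto-d\Delta E/dr$ is
therefore positive at all $r>0$, although the spectrum at fixed $\omega$ need
not be. Moreover, the energy per unit area, $\psi_{\rm med}(r)/2\pi r$, is a
superposition of Gaussians centered on the jet axis. Without cuts on $\omega$
it cannot form a ring.

For the proof, write $\Delta E=2\alpha_sC_R\int dD\,e_D(s)$ with
$e_D=\pi^{-1}\int_0^\infty d\omega\,\re H_D$. We drop the label $D$ on $z$. In
Eq.~(\ref{ND}) choose the path $\beta=uz/(1-uDz)$, $0\le u\le1$. The Laplace
transform in $s$ is
\begin{equation}
\hat e_D(\zeta)=\int_0^1\!du\int_{-i\infty}^{i\infty}\frac{dp}{2\pi i}\,
\frac{z}{(1-uDz)^2(\zeta-u\eta)}\;.
\end{equation}
The integrals converge absolutely, because $|\zeta-u\eta|\ge\max(\zeta,u|\eta|)$.

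For $\re p>0$ we have $\re(1/z)>D$, so the only pole in the right half-plane is
at $p=\Phi(\zeta/u)$. Taking its residue and changing variable from $u$ to this
$p$, we get
\begin{equation}
\hat e_D=\int_{\Phi}^\infty\!\frac{p^2\,dp}{(p^2-D\zeta)^2}
=\frac12\,g_D+\frac12\int_0^1\!du\;g_{u^2D}\;,\label{eD}
\end{equation}
where $\Phi=\Phi(\zeta)$ and $g_{D'}=\Phi/(\Phi^2-D'\zeta)$. The second form
follows on integrating by parts and setting $p=\Phi/u$.

Since $\Phi^2=\zeta/z(\Phi)$, we can write
\begin{equation}
g_{D'}=\frac{\Phi\,\tilde b(\Phi)}{\zeta}\;,\qquad
\frac1{\tilde b}=\frac1{b_D}+D-D'\;.
\end{equation}
For $D'\le D$ the function $\tilde b$ is $b_D$ after one more kick, so it has
the form (\ref{poles}). Hence $p\,\tilde b(p)$ is a bounded CBF, and so is
$\Phi\,\tilde b(\Phi)$. Each $g_{D'}$ is then the Laplace transform of a
completely monotone function. The function $e_D$ is continuous for $s>0$ by the
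estimates of Sec.~\ref{sec:pos}, and Eq.~(\ref{CM}) follows.

The same formula controls narrow cones. Equation~(\ref{breal}) implies
$\Phi\ge2\zeta/t_D$, and then
\[
\frac{t_D}2\Big(1-\frac{\Qb L^2}{4\zeta}\Big)\le\zeta\,\hat e_D\le\frac{t_D}2\;.
\]
Letting $\zeta\to\infty$ gives $e_D(0^+)=t_D/2$ and
$-e_D'(0^+)\le t_D\Qb L^2/8$. Since $e_D$ is decreasing and convex, each
configuration satisfies, for $R>0$,
\begin{equation}
1-\frac{R^2\Qb L^2}{4}\le\frac{\Delta E(R)}{\alpha_sC_R\,T}\le1\;,\qquad
T=\int t\,d{\cal Q}\;.\label{small}
\end{equation}

At $R=0$, on the other hand, $H_D=b_D$ and
$\int_0^\infty d\omega\,\re b_D=\pi t_D/4$. This gives the familiar total loss
$\Delta E(0)=\alpha_sC_R\,\E T/2$. Whenever it is finite,
\begin{equation}
\lim_{R\to0^+}\Delta E(R)=2\,\Delta E(0)\;,\label{two}
\end{equation}
and the fraction $f=1-\Delta E(R)/\Delta E(0)$ of Ref.~\cite{VZW} rises
monotonically from $-1$ to $1$.

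The factor of about two found numerically in Ref.~\cite{BDMS01} is thus exactly
two. That work places the peak at a small finite angle. Equations~(\ref{CM})
and (\ref{two}) show that the supremum is at $R\to0^+$ when the $\omega$
integral is unbounded. An upper limit on $\omega$ restores continuity at $R=0$.

For the kernels (\ref{kernels}), $\Delta E(0)$ diverges. Suppose that
$\hat q_0$, $\mu$ and $1/\mu$ are bounded. Then, as $R\to0$,
\begin{equation}
\Delta E(R)=\alpha_sC_R\,\kappa\,\ln\frac1{R^2}+O(1)\;,\quad
\kappa=\int_0^L\!t\,\hat q_0(t)\,dt\;.\label{log}
\end{equation}
The coefficient is linear in the density and receives no correction at any
order in opacity.

To prove this, put $M=1/R^2L^2$. Configurations with $\Qb>M$ contribute $O(1)$
by Eqs.~(\ref{tail}) and (\ref{big}). For the others, Eq.~(\ref{small}) allows
us to replace $\Delta E$ by $\alpha_sC_RT$. The mean error is
$O(R^2\,\E[\Qb^2;\Qb\le M])=O(1)$. Finally, Mecke's formula for a Poisson
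process gives
\[
\E[T;\Qb\le M]=\int\! dt\,t\int\! m_t(dQ)\,Q\;{\rm Prob}(\Qb\le M-Q)\;.
\]
The probability vanishes for $Q>M$ and is $1-O(1/M)$ for $Q<M/2$. The integral
is therefore $\kappa\ln M+O(1)$.

\section{Tomography with jet cross sections}

We now carry these results over to the jet rates.

\subsection{From the spectrum to the observables}

A gluon is missed if $\omega<\omega^{\min}$ or $r>R$. For independent
emissions~\cite{BDMSq,SW,TT}, the missed energy $\epsilon$ has the Laplace
transform $e^{-\chi}$, with
\begin{equation}
\chi(\nu,R,\omega^{\min})=2\ab\,\E\!\int_0^\infty\!\frac{d\omega}{\omega}
(1-e^{-\nu\omega})\,N(\omega,K)\;.\label{chi}
\end{equation}
Here $K=0$ for $\omega<\omega^{\min}$, and $K=\omega R$ otherwise. The integral
is finite by Eqs.~(\ref{tail}) and (\ref{est}). By Eq.~(\ref{pos}), $e^{-\chi}$
is the transform of a true probability distribution for every choice of cuts.
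Also, $\chi$ is non-negative, increasing and concave in $\nu$, so that
\begin{equation}
\chi(c\nu)\le c\,\chi(\nu)\qquad(c\ge1)\;.\label{conc}
\end{equation}
We omit the last argument of $\chi$ when $\omega^{\min}=0$.

For a baseline spectrum proportional to $E_T^{-n}$, the suppression is the mean
of $(1+\epsilon/E_T)^{-n}$. Without further approximation,
\begin{equation}
\RJ=\Big\langle\int_0^\infty\!dy\,\frac{y^{n-1}e^{-y}}{\Gamma(n)}\,
e^{-\chi(y/E_T,R,\omega^{\min})}\Big\rangle\;.\label{RAA}
\end{equation}
The brackets average over flavor, production point and direction. We take $n$
and these weights to be the same for the jets being compared. The parton factor
$R^0_{AA}$ is Eq.~(\ref{RAA}) at $R=0$.

In the next two subsections we prove
\begin{gather}
\chi(\nu,R)\le\chi(2\nu,0)\;,\label{A}\\
\chi(c\nu,cR)\ge\chi(\nu,R)\qquad(c\ge1)\;.\label{B}
\end{gather}
Insert these in Eq.~(\ref{RAA}). Then use Eq.~(\ref{conc}) and Jensen's
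inequality for the functions $x^2$ and $x^{1/c}$. The result is
Eqs.~(\ref{main1}) and (\ref{main2}).

For a finite acceptance cut, positivity places $\chi(\nu,R,\omega^{\min})$
between $\chi(\nu,\infty,\omega^{\min})$ and $\chi(\nu,0)+\chi(\nu,R)$. Hence
\begin{equation}
[R^0_{AA}]^3\le\RJ(R,\omega^{\min})\le\RJ(\infty,\omega^{\min})\le1
\end{equation}
at fixed $E_T$. We do not claim that the exponent 3 is optimal.

\subsection{Jet versus parton suppression}

Fix a time $t$ between kicks, with $D(t)>0$, and let $c_j,\lambda_j$ describe
$z$. Because $b$ has a pole at $p=0$, we have $z(0)=1/D$. The numbers
$\pi_j=Dc_j/\lambda_j$ therefore sum to one, and
\begin{equation}
\frac{2\tau}{1+Db}=\frac{1-Dz}{p}=\int_0^\infty\!dx\,e^{-px}\rho(x)\;,
\end{equation}
where $\rho(x)=\sum_j\pi_je^{-\lambda_jx}$.

The cone factor is a characteristic function. Since
$\eta=\sum_jc_j[p-\lambda_jp/(p+\lambda_j)]$, we have
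\begin{equation}
e^{s\eta(p)}=\E_We^{-pW}\;.
\end{equation}
The variable $W$ is $-st/2$ plus, for each $j$, a Poisson number (with mean
$sc_j\lambda_j$) of exponential jumps of mean $1/\lambda_j$.

The cosine transform of the weight in Eq.~(\ref{chi}) is
\[
\ell_\nu(x)=\int_0^\infty\!\frac{d\omega}\omega(1-e^{-\nu\omega})\cos\omega x
=\frac12\ln\Big(1+\frac{\nu^2}{x^2}\Big)\;.
\]
Parseval's identity turns Eq.~(\ref{Nt}) into
\begin{equation}
\chi(\nu,R)=\ab\int_0^L\!dt\,D\;\E_W\!\int_0^\infty\!dx\,\rho(x)\,\ell_\nu(x+W)
\label{chiW}
\end{equation}
for each configuration. The radius enters only through $W$, which vanishes at
$R=0$.

The function $\ell_\nu$ is even and decreases with $|x|$. For every $y>0$ and
every $W$, it follows that
\begin{equation}
\int_0^y\!\ell_\nu(x+W)\,dx\le\int_{-y/2}^{y/2}\!\ell_\nu(x)\,dx
=\int_0^y\!\ell_{2\nu}(x)\,dx\;.
\end{equation}
We multiply by $-\rho'(y)\ge0$ and integrate over $y$. This proves
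Eq.~(\ref{A}).

\subsection{Evolution with the cone radius}

We prove Eq.~(\ref{B}) separately for each $D$ in Eq.~(\ref{ND}), taken in the
interior of a kick, and write $b=b_D$, $z=z_D$. After the rescaling
$\omega\to\omega/c$, the only dependence of $\chi(c\nu,cR)$ on $c$ is through
the upper limit $b(p/c)$ of $H_D$. Since $\nu$ and $R$ are arbitrary, it
suffices to show that the derivative at $c=1$ is non-negative:
\begin{equation}
\int_0^\infty\frac{d\omega}\omega(1-e^{-\nu\omega})\,
\re\big[B(p)\,e^{s\eta(p)}\big]\ge0\;,\label{der}
\end{equation}
where $B=-p\,b'(p)$. The integral converges absolutely. We have
\[
\frac{1-e^{-\nu\omega}}{\omega}=\frac2\pi\int_0^\infty\!da\,
\frac{1-\cos\nu a}{a^2+\omega^2}\;,
\]
so Eq.~(\ref{der}) follows if, for every $a>0$,
\begin{equation}
J_a(s)=\int_{-i\infty}^{i\infty}\frac{dp}{2\pi i}\,
\frac{B(p)\,e^{s\eta(p)}}{a^2-p^2}\ge0\;.
\end{equation}

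The function $J_a$ is bounded and continuous. Take its Laplace transform in $s$
and close the contour to the right. The poles at $p=a$ and $p=\Phi(\zeta)$ give
\begin{equation}
\hat J_a(\zeta)=\frac{U(\zeta_a)-U(\zeta)}{\zeta-\zeta_a}\;,\quad
U=B(\Phi)\,\Phi'\,\frac{\zeta-\zeta_a}{\Phi^2-a^2}\;,
\end{equation}
with $\zeta_a=\eta(a)$. If $U(\zeta)=\int e^{-\zeta u}{\cal U}(du)$ with
${\cal U}\ge0$, then
\[
J_a(s)=\int_{u>s}e^{-\zeta_a(u-s)}\,{\cal U}(du)\ge0\;.
\]
It remains to show that $U$ is completely monotone.

Using $b'=(1+Db)^2z'$, we factorize
\begin{equation}
U=\big[1+Db(\Phi)\big]^2\cdot\frac{\zeta-\zeta_a}{\Phi^2-a^2}\cdot
\frac{dA(\Phi)}{d\zeta}\;.\label{three}
\end{equation}
Here $A'=-pz'$ and $A(0)=0$. In terms of the poles of $z$,
\begin{equation}
A(p)=\sum_jc_j\Big[\ln\Big(1+\frac p{\lambda_j}\Big)-\frac p{p+\lambda_j}\Big]\;.
\end{equation}
We check that each of the three factors is completely monotone.

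\emph{First factor.} By Eq.~(\ref{poles}), $b$ is completely monotone, and
$\Phi$ is a CBF. So $b(\Phi)$ is completely monotone.

\emph{Second factor.} We have $\Phi^2=\zeta h(\zeta)$, where $h=1/z(\Phi)$ is a
CBF. The reciprocal of the second factor is
$[\zeta h(\zeta)-\zeta_ah(\zeta_a)]/(\zeta-\zeta_a)$, which is linear in $h$.
For $h=1$, $\zeta$ and $\zeta/(\zeta+r)$ it equals, respectively,
\[
1\;,\qquad\zeta+\zeta_a\;,\qquad1-\frac{r^2}{(\zeta+r)(\zeta_a+r)}\;.
\]
These are CBFs, so the second factor is the reciprocal of a CBF.

\emph{Third factor.} It suffices to show that $A(\Phi)$ is a CBF. It is positive
for $\zeta>0$. Let $\im\zeta>0$, $p=\Phi(\zeta)$ and $\theta=\arg p\in(0,\pi)$.
Define
\[
\gamma_j=\arg(p+\lambda_j)\;,\quad x_j=\cot\gamma_j\;,\quad
u_j=c_j\sin^2\gamma_j\;.
\]
From $|p+\lambda_j|\sin\gamma_j=|p|\sin\theta$ we obtain
\begin{align}
\im A&=\sum_ju_j\big[F(x_j)+\cot\theta\big]\;,\label{imA}\\
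\im\zeta&=\frac{|p|}{\sin\theta}\sum_ju_j\big[x_j\sin2\theta-\cos2\theta\big]\;,
\label{imz}
\end{align}
where
\[
F(\cot\gamma)=\frac{\gamma-\sin\gamma\cos\gamma}{\sin^2\gamma}>0\;,\qquad
0<\gamma<\pi\;.
\]
As a function of $x=\cot\gamma$, $F$ is decreasing and convex. Indeed,
$F'=2(\gamma\cot\gamma-1)<0$ and $F''=2(\gamma-\sin\gamma\cos\gamma)>0$.

If $\theta\le\pi/2$, every term in Eq.~(\ref{imA}) is positive. If
$\theta>\pi/2$, put $\gamma=2\theta-\pi$. Then $\sin2\theta<0$, and
Eq.~(\ref{imz}) shows that the $u$-weighted mean of the $x_j$ is below
$\cot\gamma$. By Jensen's inequality,
\begin{equation}
\frac{\im A}{\sum_ju_j}\ge F(\cot\gamma)-\tan\frac\gamma2
=\frac{\gamma-\sin\gamma}{\sin^2\gamma}>0\;.
\end{equation}
This completes the proof of Eq.~(\ref{B}).

By monotone convergence, $\chi/\nu\to\Delta E$ as $\nu\to0$. Combining
Eq.~(\ref{B}) with Eq.~(\ref{CM}), we also obtain
\begin{equation}
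\frac{R_1}{R_2}\le\frac{\Delta E(R_2)}{\Delta E(R_1)}\le1\;,\qquad0<R_1\le R_2\;.
\label{window}
\end{equation}

\subsection{Optimality and range of validity}
\label{sec:range}

Consider a thin slab, $\hat q=Q\,\delta(t-t_0)$ and $m_t=0$. For $t<t_0$, $z$
has a single pole with $c_1=t/2$ and $\lambda_1=Qt/2$. As $\nu\to0$ we have
$\ell_\nu/\nu\to\pi\delta(x)$, so the inner average in Eq.~(\ref{chiW}) tends
to $\pi\nu\,\E_W[e^{\lambda_1W};W<0]$. For $R>0$, the configurations of $W$
with $l$ jumps contribute $e^{-y}(y/2)^{2l}/l!^2$ to this expectation, where
$y=R^2Qt^2/2$. Summing over $l$,
\begin{equation}
\Delta E(R)=\alpha_sC_R\,Q\int_0^{t_0}\!dt\;e^{-y}I_0(y)\;.
\end{equation}

As $Q\to0$ the ratio $\Delta E(R)/\Delta E(0)$ tends to 2. As $Q\to\infty$,
\[
\Delta E(R)\simeq\alpha_sC_R\sqrt{\frac Q\pi}\;\frac{\ln(R\sqrt Q\,t_0)}{R}\;.
\]
Both ends of Eq.~(\ref{window}) are therefore approached. At large $E_T$,
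$\ln\RJ\simeq-n\Delta E/E_T$. It follows that neither the exponent $R_1/R_2$ in
Eq.~(\ref{main1}) nor the exponent 2 in Eq.~(\ref{main2}) can be improved for
the class (\ref{pot}).

As an example, $\RJ=0.3$ at $R=0.2$ implies $\RJ<0.55$ at $R=0.4$ and
$\RJ<0.71$ at $R=0.7$, in any medium of this class. The bound at equal $E_T$
remains true if $C_R$ is replaced by an effective charge that grows with $R$.

Equation~(\ref{chi}) integrates over all $\omega$ and $k$, as is done for the
single-parton quenching factor in Ref.~\cite{TT}. Our results do not cover
thermal masses, finite-energy kinematics, secondary branching, collisional loss
or medium response. In particular, Eqs.~(\ref{two}) and (\ref{log}) involve
gluons with $\omega\sim1/R^2L$ and require $E_T$ to be well above this scale.

With kinematic limits imposed, the ratio of out-of-cone to total loss can
exceed two~\cite{W00}. Likewise, the complete recovery at $R=2$ in
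Ref.~\cite{VZW} refers to a spectrum confined to a finite angular range, and it
does not conflict with Eq.~(\ref{main1}). A measured violation of
Eq.~(\ref{main1}) would point to physics outside the framework used here. It
could not be removed by adjusting the density profile, the screening mass or
the opacity.

\section{Conclusions}

We have shown that soft medium-induced bremsstrahlung, resummed to all orders in
opacity, restricts jet quenching in ways that do not depend on the plasma. The
spectrum missed by a jet is non-negative for every cone radius and acceptance
cut, so the corresponding quenching weights are probabilities. Without an
acceptance cut, a jet is suppressed no more than a parton that loses twice its
radiated energy. Enlarging the cone by a factor $c$ reduces $-\ln\RJ$ by at most
the same factor. Both statements are optimal. The medium-induced energy per
unit area is positive and decreases away from the jet axis, and for Coulomb
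kernels the loss from a narrow cone is fixed at leading logarithm by
$\int t\,\hat q_0\,dt$. Within this framework, the connection between jet rates
and the emission pattern proposed in Refs.~\cite{VZW,VWZ} takes the form of
exact inequalities that can be compared with data at different radii.

\begin{thebibliography}{99}
\bibitem{KLS} R.~Kavak, R.~Longo, A.~M.~Sickles, arXiv:2606.12276.
\bibitem{BDMPS} R.~Baier, Yu.~L.~Dokshitzer, A.~H.~Mueller, S.~Peign\'e,
D.~Schiff, Nucl. Phys. B \textbf{483}, 291 (1997).
\bibitem{Zakharov} B.~G.~Zakharov, JETP Lett. \textbf{63}, 952 (1996).
\bibitem{GLV} M.~Gyulassy, P.~L\'evai, I.~Vitev, Nucl. Phys. B \textbf{594}, 371 (2001).
\bibitem{VZW} I.~Vitev, B.-W.~Zhang, S.~Wicks, arXiv:0810.3052.
\bibitem{VWZ} I.~Vitev, S.~Wicks, B.-W.~Zhang, arXiv:0810.2807.
\bibitem{CHG} S.~Caron-Huot, C.~Gale, Phys. Rev. C \textbf{82}, 064902 (2010).
\bibitem{FV} X.~Feal, R.~A.~V\'azquez, Phys. Rev. D \textbf{98}, 074029 (2018).
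\bibitem{AAD} C.~Andres, L.~Apolin\'ario, F.~Dominguez, JHEP \textbf{07}, 114 (2020).
\bibitem{LMS} M.~Leit\~ao, J.~G.~Milhano, A.~Soto-Ontoso, arXiv:2606.26039.
\bibitem{IOE} J.~Barata, Y.~Mehtar-Tani, A.~Soto-Ontoso, K.~Tywoniuk,
JHEP \textbf{09}, 153 (2021).
\bibitem{MPT} Y.~Mehtar-Tani, D.~Pablos, K.~Tywoniuk, arXiv:2101.01742.
\bibitem{TT} A.~Takacs, K.~Tywoniuk, arXiv:2103.14676.
\bibitem{RC} M.~Rodr\'iguez Calvo, arXiv:2611.11606.
\bibitem{W00} U.~A.~Wiedemann, arXiv:hep-ph/0008241.
\bibitem{BDMS01} R.~Baier, Yu.~L.~Dokshitzer, A.~H.~Mueller, D.~Schiff,
arXiv:hep-ph/0105062.
\bibitem{Arnold} P.~Arnold, Phys. Rev. D \textbf{79}, 065025 (2009).
\bibitem{SSV} R.~L.~Schilling, R.~Song, Z.~Vondra\v{c}ek, \textit{Bernstein
Functions}, 2nd ed. (De Gruyter, Berlin, 2012), Chaps. 1--3, 6, 7.
\bibitem{Rogers} L.~C.~G.~Rogers, Proc. London Math. Soc. \textbf{47}, 177 (1983).
\bibitem{Kwasnicki} M.~Kwa\'snicki, Electron. J. Probab. \textbf{24}, no.~40 (2019).
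\bibitem{BDMSq} R.~Baier, Yu.~L.~Dokshitzer, A.~H.~Mueller, D.~Schiff,
JHEP \textbf{09}, 033 (2001).
\bibitem{SW} C.~A.~Salgado, U.~A.~Wiedemann, Phys. Rev. D \textbf{68}, 014008 (2003).
\end{thebibliography}
\end{document}
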